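\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hau}{\mathscr H^1}
\newcommand{\M}{\mathscr M}
\newcommand{\vol}{d\mathrm{vol}}

\begin{document}

\title{The Loewner Energy as a Ginzburg-Landau Limit\\ of Spin Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Loewner energy of a Jordan curve on the sphere is $4/\pi$ times the limit of the extra Ginzburg-Landau energy that a spinor must pay for its square to be tangent to the curve. The formula has no correction term and holds for every metric whose logarithmic conformal factor is in $W^{1,2}$. The tangency condition makes sense for any non-trivial measurable set, and the limit is finite exactly when the set is bounded by a single Weil-Petersson quasicircle. We also express the Loewner energy as the minimum of a M\"obius-invariant frame energy that needs no renormalisation, through an identity that contains the moving frame formula of Michelat and Wang.
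\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background on the Loewner Energy}

The Loewner energy $I^L(\Gamma)\in[0,\infty]$ of Rohde and Wang \cite{RW} is a M\"obius-invariant functional on Jordan curves that vanishes only on circles. The curves of finite energy are the \emph{Weil-Petersson quasicircles}. They are rectifiable, but need not be $C^1$. We identify the unit sphere $(S^2,g_0)$ with $\C\cup\{\infty\}$ by stereographic projection, and we write $\Omega_1$ and $\Omega_2$ for the left and right sides of an oriented Jordan curve $\Gamma$.

\begin{theorem}[Takhtajan-Teo \cite{TT}, Wang \cite{W}]\label{known}
Let $\Gamma\subset\C$ be a Jordan curve, and let $f$ and $\tilde f$ map $\D$ and $\D^*=\C\setminus\overline\D$ conformally onto its interior and exterior, with $\tilde f(\infty)=\infty$. Then
\begin{equation}\label{bounded}
\pi I^L(\Gamma)=\int_\D\Big|\frac{f''}{f'}\Big|^2+\int_{\D^*}\Big|\frac{\tilde f''}{\tilde f'}\Big|^2+4\pi\log\Big|\frac{f'(0)}{\tilde f'(\infty)}\Big|.
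\end{equation}
This is finite if and only if $f''/f'\in L^2(\D)$, and if and only if $\Gamma$ is a quasicircle and the Schwarzian derivative satisfies $(1-|z|^2)S_f\in L^2(\D)$. For a Weil-Petersson quasicircle through $\infty$, and conformal maps $f_1,f_2$ from the upper and lower half-planes $\mathbb H_1,\mathbb H_2$ onto $\Omega_1,\Omega_2$ that fix $\infty$,
\begin{equation}\label{unbounded}
\pi I^L(\Gamma)=\int_{\mathbb H_1}\Big|\frac{f_1''}{f_1'}\Big|^2+\int_{\mathbb H_2}\Big|\frac{f_2''}{f_2'}\Big|^2.
\end{equation}
\end{theorem}

Many descriptions of this class of curves are collected in \cite{Bishop}. More recent formulae express $I^L$ as a renormalised volume \cite{BBVW,Martino} and as a determinant on half-order differentials \cite{MaW}.

\subsection{Moving Frames and the Ginzburg-Landau Energy}

A unit vector field $\vec u$ on an oriented surface determines a moving frame. Laurain and Petrides \cite{LP} proposed to obtain the Loewner energy from such frames by means of the Ginzburg-Landau theory of Bethuel, Brezis and H\'elein \cite{BBH}. They recovered the first integral of \eqref{bounded} in this way. Michelat and Wang then found a formula for the whole energy.

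\begin{theorem}[Michelat-Wang \cite{MW}, Theorem A]\label{MWthm}
Let $\Gamma\subset(S^2,g_0)$ be a Weil-Petersson quasicircle, $p_j\in\Omega_j$, and $f_j:\D\to\Omega_j$ conformal with $f_j(0)=p_j$. Define $G_j=\log|f_j^{-1}|$, define $\mu_j$ by $f_j^*g_0=e^{2\mu_j\circ f_j}|dz|^2$, and let $r_j=e^{\mu_j(p_j)}$ be the conformal radius. The angular direction $\vec u_j$ of $f_j$ is a harmonic frame with Cartan form $*d(G_j+\mu_j)$, and
\begin{equation}\label{MWformula}
\pi I^L(\Gamma)=\mathscr E(\Gamma)+4\pi\log\frac{r_1r_2}{4},\qquad
\mathscr E(\Gamma)=\sum_{j=1}^2\int_{\Omega_j}\big(|d\mu_j|^2+2G_j\big)\vol_{g_0}+4\pi .
\end{equation}
\end{theorem}

Here $\mathscr E$ is the renormalised energy of the two frames. It has to be corrected by a term involving the Riemann maps, and the frames themselves come from these maps and not from a minimisation. In addition, the metric is round and the curve is assumed to have finite energy. We remove all these restrictions.

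The other closely related result is the flow-line identity of Viklund and Wang \cite{VW1}. If $\theta$ has finite Dirichlet energy and is continuous on $\C\cup\{\infty\}$, then each flow-line $\Gamma$ of $e^{i\theta}$ has finite Loewner energy, and $\pi I^L(\Gamma)$ is the Dirichlet integral of the harmonic extension of $\theta|_\Gamma$.

Our starting point is an observation of Vitelli and Turner \cite{VT}: a vortex of index $d$ interacts with the conformal factor of the metric with a strength proportional to $d(2-d)$. A conformally invariant energy should therefore come from one vortex of index $2$. In the Ginzburg-Landau theory of vector fields on surfaces \cite{IJ}, such a vortex splits in two. We prevent this by working with a square root of the frame, that is, with a spinor.

\subsection{Main Results}

Let $g=e^{2\lambda}g_0$ with $\lambda\in W^{1,2}(S^2)$. These are the metrics with finite Liouville energy
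\[
\mathscr L(g)=\int_{S^2}\big(|d\lambda|^2+2\lambda\big)\vol_{g_0}.
\]
By uniformisation, they include all smooth metrics on $S^2$ up to isometry. In a stereographic coordinate $z$ we write
\[
g=e^{2\varphi}|dz|^2,\qquad \varphi=\lambda+\varphi_0,\qquad \varphi_0=\log\frac2{1+|z|^2},
\]
and we identify vector fields with complex functions.

A \emph{spinor} $\psi$ is a section of the square root of the complex line bundle $TS^2$. In the chart $z$ it is a function $v$, with $|\psi|=|v|$, and its square is the vector field $\psi^2=e^{-\varphi}v^2$. In another chart $w$, the function $v$ is multiplied by $(w'/|w'|)^{1/2}$. For $w=-1/z$ this factor is $|z|/z$. The Levi-Civita connection is $\nabla\psi=dv+\frac i2v*d\varphi$. For spinors of class $W^{1,2}$ with $|\psi|\le1$, which are the only ones we consider, we set
\begin{equation}\label{GL}
E_\eps(\psi)=\int_{S^2}\Big(|\nabla\psi|_g^2+\frac1{2\eps^2}\big(1-|\psi|^2\big)^2\Big)\vol_g .
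\end{equation}
Where $|\psi|=1$, the integrand is $\frac14|\omega|_g^2$, with $\omega$ the Cartan form of the frame $\psi^2$.

\begin{defi}\label{anchor}
Let $\Omega\subset S^2$ be measurable, with indicator function $\chi$. A vector field $X$ of class $W^{1,1}_{\rm loc}$ is \emph{anchored to} $\Omega$ if the distribution $m_X=2iX\partial_z\chi$, defined by
\begin{equation}\label{mX}
\langle m_X,\eta\rangle=-2i\int_\Omega\partial_z(\eta X)\,|dz|^2,
\end{equation}
is real and non-negative. This condition does not depend on the holomorphic chart.
\end{defi}

If $\Omega$ is the left side of a rectifiable Jordan curve, the condition says that $X$ is a non-negative multiple of the unit tangent; see \eqref{GG}. We define
\[
\M_\eps(\Omega)=\min\big\{E_\eps(\psi):\psi^2\text{ is anchored to }\Omega\big\}.
\]
The minimum exists by the direct method, since $\psi=0$ is admissible and the constraint is weakly closed. The unconstrained minimum is $\M_\eps(\emptyset)$.

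We put $I^L(\Omega)=I^L(\Gamma)$ if $\Omega$ agrees almost everywhere with one side of a Weil-Petersson quasicircle $\Gamma$. We put $I^L(\Omega)=0$ if $\Omega$ or its complement is null, and $I^L(\Omega)=\infty$ in all other cases. A Jordan curve contains no other Jordan curve, so $I^L(\Omega)=I^L(\partial\Omega)$ for every Jordan domain.

\begin{main}\label{A}
There is a universal constant $c_0$ such that the following holds for every $\lambda\in W^{1,2}(S^2)$.
\begin{enumerate}
\item[\rm(1)] For every measurable set $\Omega\subset S^2$,
\begin{equation}\label{A1}
\lim_{\eps\to0}\Big(\M_\eps(\Omega)-2\pi\log\frac1\eps\Big)=c_0+\frac14\mathscr L(g)+\frac\pi4I^L(\Omega).
\end{equation}
In particular, for every Jordan curve $\Gamma$,
\begin{equation}\label{A2}
I^L(\Gamma)=\frac4\pi\lim_{\eps\to0}\big(\M_\eps(\Omega_1)-\M_\eps(\emptyset)\big)\in[0,\infty].
\end{equation}
\item[\rm(2)] The functionals $\frac4\pi(\M_\eps(\cdot)-\M_\eps(\emptyset))$ $\Gamma$-converge to $I^L$ for the convergence in measure. If they are bounded on sets $\Omega_\eps$ along a sequence $\eps\to0$, then a subsequence of $\Omega_\eps$ converges in measure.
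\item[\rm(3)] Let $\Gamma$ be a Weil-Petersson quasicircle and let $\psi_\eps$ attain $\M_\eps(\Omega_1)$. Along a subsequence, $\psi_\eps$ converges weakly in $W^{1,2}_{\rm loc}(S^2\setminus\{p\})$ for some $p\in\Gamma$. In a coordinate where $p=\infty$, the square of the limit is the harmonic frame $\partial_xf_j/|\partial_xf_j|_g$ on $\Omega_j$, with $f_j$ as in \eqref{unbounded}.
\end{enumerate}
\end{main}

Our second result needs neither a limit nor a metric. We allow orthogonal frames $(X,iX)$ of variable length and set
\[
\mathscr D(X)=4\int_{\{X\ne0\}}\frac{|\partial_{\bar z}X|^2}{|X|^2}\,|dz|^2 .
\]
This energy is M\"obius-invariant. If $\Gamma$ is a rectifiable Jordan curve and $\theta\in W^{1,2}(S^2)$, we write $\theta_\Gamma$ for the harmonic extension of $\theta|_\Gamma$ to $\Omega_1\cup\Omega_2$. We call a holomorphic vector field $X_0$ on $S^2$ \emph{adapted to} $\Gamma$ in the following two cases.
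\begin{enumerate}
\item[(a)] It has a double zero on $\Gamma$. We then set $\kappa=0$.
\item[(b)] It has simple zeros $p_1\in\Omega_1$ and $p_2\in\Omega_2$. We then set $\kappa=\log\big(|p_1-p_2|^2/(r_1r_2)\big)$, with the distance of $\R^3$ and $r_j$ as in Theorem \ref{MWthm}.
\end{enumerate}
Lavrentiev's inequality, which reappears in \eqref{grunsky}, says that $\kappa\ge0$.

\begin{main}\label{B}
Let $\Gamma$ be any Jordan curve. Let $\mathscr X$ be the set of vector fields $X\not\equiv0$ that are anchored to $\Omega_1$ and belong to $W^{1,q}(S^2)$ for some $q>1$. Then, with $\inf\emptyset=\infty$,
\begin{equation}\label{B1}
\pi I^L(\Gamma)=\inf_{X\in\mathscr X}\mathscr D(X),
\end{equation}
and the infimum is attained when it is finite. More precisely, let $X\in\mathscr X$ satisfy $\mathscr D(X)<\infty$. Then $\Gamma$ is a Weil-Petersson quasicircle, $X=e^{\sigma+i\theta}X_0$ with $\sigma,\theta\in W^{1,2}(S^2,\R)$ and $X_0$ adapted to $\Gamma$, and
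\begin{equation}\label{B2}
\mathscr D(X)=\pi I^L(\Gamma)+2\pi\kappa+\int_{S^2}|d\sigma|^2+\int_{S^2\setminus\Gamma}|d(\theta-\theta_\Gamma)|^2 .
\end{equation}
\end{main}

Formula \eqref{MWformula} is the case of \eqref{B2} in which $X=\pm e^{G_j}\vec u_j$ on $\Omega_j$. We check this in the appendix.

Michelat and Wang also suggested using frames to connect the Loewner energy with the Willmore energy, which Mondino and Rivi\`ere \cite{MR} had related to frames on tori. Theorem \ref{A} gives one such connection. Let $\vec\Phi\in W^{2,2}\cap W^{1,\infty}(S^2,\R^n)$ be a conformal weak immersion, so that its metric is $g=e^{2\lambda}g_0$ with $\lambda\in W^{1,2}\cap L^\infty$. Let $\vec A$ be its second fundamental form and $W=\int|\vec H|^2\vol_g$ its Willmore energy. Set
\[
E_\eps^{\vec\Phi}(\psi)=E_\eps(\psi)+\frac18\int_{S^2}|\vec A|^2|\psi|^2\vol_g .
\]
Where $|\psi|=1$, the total integrand is $\frac18(|d\vec u|^2+|d\vec v|^2)$, with $(\vec u,\vec v)$ the frame of $\psi^2$ seen in $\R^n$.

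\begin{maincor}\label{Cor}
For every measurable $\Omega$, the infimum of $E_\eps^{\vec\Phi}$ over the spinors whose square is anchored to $\Omega$ satisfies
\[
4\lim_{\eps\to0}\Big(\inf E^{\vec\Phi}_\eps-2\pi\log\frac1\eps-c_0-\pi\Big)=\pi I^L(\Omega)+2\big(W(\vec\Phi)-4\pi\big)+\mathscr L(g).
\]
If $\vec\Phi$ has area $4\pi$, each of the three terms on the right is non-negative.
\end{maincor}

\begin{rem}
\begin{enumerate}
\item[(1)] Nothing is assumed about the topology or the regularity of $\Omega$. Both are consequences of the energy bound (Proposition \ref{single}). Limits of Ginzburg-Landau spinors need not be continuous, so the flow-line identity of \cite{VW1} does not apply to them. Section \ref{regularity} extends it to this setting.
\item[(2)] The weight $e^{2\lambda}$ in \eqref{GL} may be unbounded above and come arbitrarily close to $0$ in every open set, and the connection is only $L^2$. The expansions known for smooth metrics, such as that of \cite{IJ}, do not cover this case. In Section \ref{GLsection} we locate the vortex by an induction on scales.
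\end{enumerate}
\end{rem}

\section{Regularity of Sets Carrying an Anchored Frame}\label{regularity}

We always use the precise representative of a $W^{1,2}$ function. It is the limit of its mollifications $\Hau$-almost everywhere. Two facts will be used repeatedly.

First, by the Moser-Trudinger inequality, $\sigma\mapsto e^\sigma$ is continuous from $W^{1,2}$ to $W^{1,s}$ for all $s<2$. Suppose that $X\in W^{1,q}_{\rm loc}$, with $q>1$, is anchored to $\Omega$ and that $\sigma\in W^{1,2}_{\rm loc}$ is real. Approximating $\sigma$ by smooth functions shows that $e^\sigma X$ is anchored to $\Omega$. In particular, $\psi^2$ is anchored if and only if $v^2$ is anchored in each chart.

Second, let $\Omega$ have locally finite perimeter, with reduced boundary $\partial^*\Omega$ and inner normal $i\tau$. For $X\in W^{1,2}_{\rm loc}\cap L^\infty$, mollification and the Gauss-Green formula give
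\begin{equation}\label{GG}
m_X=X\bar\tau\;\Hau\llcorner\partial^*\Omega .
\end{equation}

In this section, $X_0\not\equiv0$ is a holomorphic vector field on $S^2$ and $Z$ is its zero set, which consists of two simple zeros or one double zero. We let
\[
\theta\in W^{1,2}(S^2,\R),\qquad u=e^{i\theta}X_0/|X_0| .
\]

\begin{lemma}\label{perimeter}
If $u$ is anchored to $\Omega$ in $S^2\setminus Z$, then $\Omega$ has finite perimeter. Its oriented boundary is a sum of at most countably many oriented rectifiable Jordan curves $\Gamma_k$, with $\Hau\llcorner\partial^*\Omega=\sum_k\Hau\llcorner\Gamma_k$, and $u$ is the unit tangent of $\Gamma_k$ almost everywhere.
\end{lemma}

\begin{proof}
Work in a chart, with $u$ normalised to have modulus $1$. Off $Z$, the non-negative distribution $m_u$ is a Radon measure. Let $u_k$ be mollifications of $u$, and let $\eta$ be a test function supported off $Z$. Since $\bar u_ku\to1$ in $W^{1,1}$ on the support of $\eta$,
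\[
2\Big|\int_\Omega\partial_z\eta\Big|=\lim_k\big|\langle m_u,\eta\bar u_k\rangle\big|\le\int|\eta|\,dm_u .
\]
So $\Omega$ has locally finite perimeter off $Z$. By \eqref{GG}, $u=\tau$ almost everywhere on $\partial^*\Omega$, and $m_u=\Hau\llcorner\partial^*\Omega$.

For $0\le\eta\le1$, \eqref{mX} gives $\int\eta\,dm_u\le\int|d\eta|+2\int\eta|du|$. Here $|du|\le|d\theta|+C/\mathrm{dist}(\cdot,Z)$ is integrable near $Z$. Cut-off functions $\eta$ that vanish on shrinking discs around $Z$ have bounded $\int|d\eta|$, so the perimeter is also finite near $Z$.

The boundary of $\Omega$ is thus an integral $1$-cycle. Such a cycle is a countable sum of oriented rectifiable Jordan curves whose masses add up \cite[4.2.25]{Federer}. As there is no cancellation, each of them is oriented by $\tau$.
\end{proof}

\begin{prop}\label{jordan}
Let $\Gamma$ be an oriented rectifiable Jordan curve whose unit tangent is $u$ almost everywhere. Then $X_0$ is adapted to $\Gamma$, the curve is a Weil-Petersson quasicircle, and
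\begin{equation}\label{thetaid}
\int_{S^2}|d\theta|^2=\pi I^L(\Gamma)+2\pi\kappa+\int_{S^2\setminus\Gamma}|d(\theta-\theta_\Gamma)|^2,\qquad\kappa\ge0 .
\end{equation}
If $\theta=\theta_\Gamma$, then on $\Omega_j$ the field $u$ is the direction of $\partial_xf_j$ in case {\rm(a)}, the zero being placed at $\infty$, and $u=(-1)^{j-1}\vec u_j$ in case {\rm(b)}.
\end{prop}

\begin{proof}
Choose a M\"obius coordinate in which $\Omega_1$ is bounded, and let $f:\D\to\Omega_1$ be conformal. We write $H^s$ for the Hardy spaces. By the theorem of F. and M. Riesz \cite[Chapter 6]{Pom}, $f'\in H^1$, the map $f:S^1\to\Gamma$ preserves null sets in both directions, and the unit tangent is $i\zeta f'/|f'|$ almost everywhere.

\textbf{Step 1.} A function that is positive on the circle.

By conformal invariance, $\theta\circ f\in W^{1,2}(\D)$. Moreover,
\begin{equation}\label{trace}
\text{the trace of $\theta\circ f$ on $S^1$ is }(\theta|_\Gamma)\circ f .
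\end{equation}
Indeed, this holds for the mollifications of $\theta$, and these converge both in $W^{1,2}$ and almost everywhere on $\Gamma$.

Let $h$ be holomorphic in $\D$ with $\operatorname{Im}h=\theta_\Gamma\circ f$. Since $h'\in L^2(\D)$, we have $e^{\pm h}\in H^s$ for all $s<\infty$, and $|h|^2\le C+C\log\frac1{1-|\zeta|}$. In particular,
\begin{equation}\label{growth}
|e^{h}|\le C(1-|\zeta|)^{-1/2}.
\end{equation}
Set
\[
Y=\frac{e^hX_0(f)}{f'},\qquad R=\frac Y{i\zeta}.
\]
By the hypothesis and \eqref{trace}, the boundary values of $R$ are positive almost everywhere. Koebe's bound $|f'|\ge c(1-|\zeta|)$ and \eqref{growth} give
\begin{equation}\label{Rbound}
|R|\le C\operatorname{dist}(\zeta,S^1)^{-3/2}\quad\text{near }S^1 .
\end{equation}

\textbf{Step 2.} The function $Y$ is a quadratic polynomial.

We use a local form of the argument behind the theorem of Neuwirth and Newman \cite{NN}. Let $Z'=S^1\cap f^{-1}(Z)$ and $\zeta_0\in S^1\setminus Z'$. Near $\zeta_0$ we have $1/R=Q^2$, where
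\[
Q=\big(\sqrt{f'}\,e^{-h/2}\big)\sqrt{i\zeta/X_0(f)} .
\]
The first factor is in $H^1$ and the second is continuous up to $S^1$. Hence $Q$ attains its boundary values in $L^1$ near $\zeta_0$. These values are real, so $Q$ extends holomorphically across $S^1$ by reflection. If $Q(\zeta_0)$ were $0$, then $R$ would have a pole of order at least $2$, contrary to \eqref{Rbound}.

Thus $R$ extends to $\C\setminus(\{0\}\cup Z')$ by $R(1/\bar\zeta)=\overline{R(\zeta)}$. It is positive on $S^1\setminus Z'$, and \eqref{Rbound} holds on both sides of $S^1$. Now let $\zeta_0\in Z'$. The mean value inequality for $|R|^{1/2}$ on the disc of centre $\zeta$ and radius $|\zeta-\zeta_0|/2$ turns \eqref{Rbound} into $|R(\zeta)|\le C|\zeta-\zeta_0|^{-3/2}$. So $\zeta_0$ is at worst a simple pole. A simple pole would make $R$ change sign along $S^1$, so the singularity is removable. Since $R$ has at most simple poles at $0$ and $\infty$,
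\[
Y=i(\bar b+a\zeta+b\zeta^2),\qquad a>0,\quad a\ge2|b| .
\]
In particular, $Y$ has exactly one zero in $\overline\D$. It is simple if it lies in $\D$, and double if it lies on $S^1$.

\textbf{Step 3.} The position of $Z$.

In $\D$, the functions $Y$ and $X_0(f)$ have the same zeros with the same multiplicities. On $S^1$, Step 2 shows that $Y$ can vanish only on $Z'$. Conversely, suppose $\zeta_0\in S^1$ and $Y(\zeta_0)\neq0$. By \eqref{growth}, $|f'|/|X_0(f)|=|e^h|/|Y|$ is integrable along the radius ending at $\zeta_0$. Since $\int|dz|/|X_0|$ diverges along every path ending in $Z$, we get $\zeta_0\notin Z'$.

Therefore $\overline{\Omega_1}$ contains exactly one point of $Z$, and this zero is simple if it lies in $\Omega_1$. The same holds for $\Omega_2$, as we see by reversing $\Gamma$ and replacing $X_0$ by $-X_0$. If $Z$ meets $\Gamma$, then $Z$ is a single point and we are in case (a). Otherwise we are in case (b).

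\textbf{Step 4.} Computation of the energy.

The Dirichlet principle gives $\int|d\theta|^2=\int|d\theta_\Gamma|^2+\int|d(\theta-\theta_\Gamma)|^2$. Also $\int_{\Omega_1}|d\theta_\Gamma|^2=\int|h'|^2$, and likewise on $\Omega_2$. The relation $Y=e^hf^*X_0$ is an identity between vector fields, so we may change M\"obius coordinates on both sides.

In case (a), take $X_0=1$ and use the half-plane maps $f_j$. Then $Y$ has a double zero at $\infty$, so it is a positive constant, and $h'=f_j''/f_j'$. Hence $\int|d\theta_\Gamma|^2$ is the right-hand side of \eqref{unbounded}. It remains to see that $\Gamma$ is Weil-Petersson. The holomorphic function $N=f_1''/f_1'$ is in $L^2(\mathbb H_1)$, so $yN\in L^\infty$ and $yN'\in L^2$, where $y$ is the imaginary part of the variable. Thus $yS_{f_1}\in L^2$, which means that $(1-|\zeta|^2)S_f\in L^2(\D)$. By the mean value inequality, $(1-|\zeta|^2)^2S_f\to0$ as $|\zeta|\to1$. A Jordan domain with $\limsup(1-|\zeta|^2)^2|S_f|<2$ is a quasidisc \cite{GP}, so Theorem \ref{known} applies.

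In case (b), take $p_1=0$ and $p_2=\infty$, and let $f,\tilde f$ be as in Theorem \ref{known} with $f(0)=0$. Write $F$ for the map equal to $f$ on $\D$ and to $\tilde f$ on $\D^*$, and put
\[
N=\frac{F''}{F'},\qquad P=\frac{F'}F-\frac1\zeta .
\]
On each side, $Y$ is a positive multiple of $i\zeta$, so $h'=N-P$. The number $\kappa$ is M\"obius-invariant, and here it equals $\log|\tilde f'(\infty)/f'(0)|$. Computing the area of $F(\{t<|\zeta|<1/t\})$ for the metric $|dz|^2/|z|^2$ as $t\to0$ gives Grunsky's identity
\begin{equation}\label{grunsky}
\int_\C|P|^2=2\pi\kappa .
\end{equation}
So $\kappa\geq0$ and $N\in L^2$, and $\Gamma$ is Weil-Petersson. Applying \eqref{bounded} to $\Gamma$ and to its image under $1/z$, we obtain
\[
\pi I^L(\Gamma)+4\pi\kappa=\int_\C|N|^2=\int_\C|N-2P|^2 .
\]
The mean of these two integrals is $\int|N-P|^2+\int|P|^2$. Hence $\int|d\theta_\Gamma|^2=\int|N-P|^2=\pi I^L(\Gamma)+2\pi\kappa$. This last equality is due to Viklund and Wang \cite{VW2}.

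Finally, if $\theta=\theta_\Gamma$, then $u$ is the direction of $f_*Y$. This proves the last assertion.
\end{proof}

The converse is essentially contained in \cite{VW1,VW2}. We include the short proof.

\begin{lemma}\label{exist}
Let $\Gamma$ be a Weil-Petersson quasicircle and let $X_0$ be adapted to it. There is $\theta\in W^{1,2}(S^2,\R)$, with $\theta=\theta_\Gamma$, such that $u$ is the unit tangent of $\Gamma$ almost everywhere.
\end{lemma}

\begin{proof}
Multiplying $X_0$ by a constant, we may assume that $X_0=1$ or $X_0=iz$ in the coordinates of Step 4. On $\Omega_1$, take $\arg f_1'\circ f_1^{-1}$ in the first case and $\arg(\zeta f'/f)\circ f^{-1}$ in the second. This function has finite Dirichlet energy by Theorem \ref{known} and \eqref{grunsky}. A quasiconformal reflection extends it to some $\tilde\theta\in W^{1,2}(S^2)$. By \eqref{trace}, $e^{i\tilde\theta}X_0/|X_0|$ is the unit tangent almost everywhere. Let $\theta$ minimise the Dirichlet energy in $\tilde\theta+W^{1,2}_0(S^2\setminus\Gamma)$. It is harmonic off $\Gamma$ and equals $\tilde\theta$ almost everywhere on $\Gamma$.
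\end{proof}

\begin{prop}\label{single}
Let $\theta\in W^{1,2}_{\rm loc}(\C,\R)$ with $d\theta\in L^2(\C)$. Suppose that $e^{i\theta}$ is anchored in $\C$ to a measurable set $\Omega$, and that neither $\Omega$ nor its complement is null. Then $\Omega$ agrees almost everywhere with the left side of a Weil-Petersson quasicircle $\Gamma$ through $\infty$, and \eqref{thetaid} holds with $\kappa=0$.
\end{prop}

\begin{proof}
A point is removable for $W^{1,2}$, so $\theta\in W^{1,2}(S^2)$. Apply Lemma \ref{perimeter} and Proposition \ref{jordan} with $X_0=1$. There is at least one curve $\Gamma_k$, and each of them is a Weil-Petersson quasicircle through $\infty$. It suffices to show that there is only one.

Let $D_R=\{|z|<R\}$ and $\eta=(R-|z|)_+$. Each $\Gamma_k$ has two ends going to infinity, so $\int_{\Gamma_k}\eta\,d\Hau\ge R^2-O(R)$. On the other hand, the real part of \eqref{mX} gives
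\[
\sum_k\int_{\Gamma_k}\eta\,d\Hau\le\int_{D_R}\Big\langle iu,\frac z{|z|}\Big\rangle_++R\int_{D_R}|d\theta| .
\]
Since $d\theta\in L^2(\C)$, we have $\int_{D_R}|d\theta|=o(R)$. By the Poincar\'e inequality, $\int_{D_R}|u-u_R|=o(R^2)$, where $u_R$ is the mean of $u$ on $D_R$. The right-hand side is therefore at most $|u_R|R^2+o(R^2)\le R^2+o(R^2)$. This leaves room for only one curve.
\end{proof}

\section{The Ginzburg-Landau Energy for Non-Smooth Metrics}\label{GLsection}

We use two results on the flat energy
\[
F_\delta(v)=\int_\D\Big(|dv|^2+\frac1{2\delta^2}\big(1-|v|^2\big)^2\Big).
\]
The first is that there is a constant $\gamma_0$ such that \cite{BBH}
\begin{equation}\label{core}
J(\delta):=\min\{F_\delta(v):v=z\text{ on }S^1\}=2\pi\log\frac1\delta+\gamma_0+o(1).
\end{equation}
For small $\delta$, the minimiser is $\rho_\delta(|z|)z/|z|$ with $0\le\rho_\delta\le1$ (\cite{PR}; see also \cite{Mir}). The constant of Theorem \ref{A} is
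\[
c_0=\gamma_0+2\pi\log2-\pi .
\]
The second result is the ball construction of Jerrard and Sandier, in the following form.

\begin{theorem}[\cite{SS}, Theorem 4.1, with $\alpha=3/4$]\label{balls}
Let $\delta$ be small, $v$ smooth, $F_\delta(v)\le\delta^{-1/4}$ and $C\delta^{3/8}<r<1$. There are finitely many disjoint closed balls of total radius $r$ outside which $\big||v|-1\big|<\delta^{3/16}$ in $U=\{|z|<1-\delta\}$. Let $n$ be the sum of the absolute values of the degrees of $v$ around the balls contained in $U$. Then $n\le CF_\delta(v)/|\log\delta|$ and, if $n\neq0$,
\[
F_\delta(v)\ge2\pi n\Big(\log\frac r{n\delta}-C\Big).
\]
\end{theorem}

\subsection{The Energy of One Vortex}

Let $\Lambda=\|d\lambda\|_{L^2}+\|d\varphi_0\|_{L^2(|z|<2)}$. A \emph{configuration} is a triple $\mathcal C=(v,\varphi,L)$, where $v:\overline\D\to\overline\D$ is smooth, $L\in\R$, and $\varphi\in W^{1,2}(\D)$ has mean zero on $S^1$ and satisfies $\|d\varphi\|_{L^2}\le\Lambda$. Its \emph{excess} is
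\[
\mathrm{ex}(\mathcal C)=\int_\D\Big(\Big|dv+\frac i2v*d\varphi\Big|^2+\frac12e^{2L+2\varphi}\big(1-|v|^2\big)^2\Big)-2\pi L .
\]
We call the integral its energy. Let $D_t(a)\subset\D$ be a disc and let $\phi(t)$ be the mean of $\varphi$ on its boundary. Rescaling gives the configuration
\[
\mathcal C_{a,t}=\big(v(a+t\,\cdot),\ \varphi(a+t\,\cdot)-\phi(t),\ L+\log t+\phi(t)\big),
\]
whose energy is the energy of $\mathcal C$ in $D_t(a)$. We say that $\mathcal C$ is \emph{centred} if $v$ is non-vanishing and of degree $1$ on $\{|z|=t\}$ for all $t\in(0,1)$ outside a set of measure at most $e^{-L/20}$.

Below, $M$ is a bound on the excess. The constants, and the meaning of ``$L$ large'', depend only on $M$ and $\Lambda$.

\begin{lemma}\label{oneball}
If $\mathrm{ex}(\mathcal C)\le M$ and $L$ is large, there are disjoint closed balls of total radius $e^{-L/5}$ outside which $|v|\ge1-e^{-L/6}$ in $U=\{|z|<1-e^{-9L/10}\}$. The degrees $d_i$ around those contained in $U$ satisfy $\sum|d_i|\le1$.
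\end{lemma}

\begin{proof}
Let $\delta=e^{-9L/10}$. On $\{\varphi\ge-L/10\}$ we have $\delta^{-2}\le e^{2L+2\varphi}$. By the Moser-Trudinger inequality, the complement of this set has measure at most $e^{-2L}\int e^{-20\varphi}\le Ce^{-2L}$. Moreover $\|v*d\varphi\|_{L^2}\le\Lambda$. Hence
\[
F_\delta(v)\le2\pi L+C\sqrt L .
\]
Apply Theorem \ref{balls} with $r=e^{-L/5}$, noting that $\delta^{3/16}\le e^{-L/6}$. The number $n$ is bounded, and $n(\frac7{10}L-C)\le L+C\sqrt L$. So $n\le1$.
\end{proof}

This comparison with the flat energy loses $C\sqrt L$, which is too much for Theorem \ref{A}. However, it is enough to place the vortex in a much smaller disc, and the energy outside that disc can be estimated almost without loss.

\begin{lemma}\label{step}
Let $\mathcal C$ be centred, with $\mathrm{ex}(\mathcal C)\le M$ and $L$ large. Put $\rho=e^{-L/10}$ and $R=1-3e^{-L/20}$. There are a point $a$ with $|a|\le2e^{-L/20}$ and a set $T\subset(0,R)$ of measure at most $2e^{-L/5}$ with the following properties.
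\begin{enumerate}
\item[\rm(1)] For $t\in(0,R)\setminus T$, the map $v$ has degree $1$ and modulus at least $1-e^{-L/6}$ on $\partial D_t(a)$.
\item[\rm(2)] For $\rho\le t\le R$, we have $\mathrm{ex}(\mathcal C_{a,t})\le\mathrm{ex}(\mathcal C)+Ce^{-L/40}$.
\item[\rm(3)] The configuration $\mathcal C_{a,\rho}$ is centred, and its parameter $L'$ lies in $[L/2,L-1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the balls of Lemma \ref{oneball}. Since $\mathcal C$ is centred, some circle $\{|z|=t\}$ with $t\le2e^{-L/20}$ misses them and carries degree $1$. It encloses a ball of degree $1$, and all other balls in $U$ have degree $0$. Let $a$ be the centre of that ball, and let $T$ be the set of $t\in(0,R)$ for which $\partial D_t(a)$ meets a ball. This gives (1).

The circular means $\phi(t)$ about $a$ satisfy $2\pi\int t\phi'(t)^2dt\le\Lambda^2$. For $0\le s\le1$, the circles of centre $sa$ and radius $1-3se^{-L/20}$ foliate the region between $S^1$ and $\partial D_R(a)$, and their normal speed is at least one fifth of their speed. So $|\phi(R)|$ is at most a constant times the integral of $|d\varphi|$ over this region, whose area is $O(e^{-L/20})$. By the Cauchy-Schwarz inequality,
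\begin{equation}\label{means}
|\phi(R)|\le Ce^{-L/40},\qquad |\phi(t)|\le C\sqrt L\quad\text{for }\rho\le t\le R .
\end{equation}

On $\partial D_t(a)$ with $t\notin T$, the form $d\arg v+\frac12*d\varphi$ has integral $2\pi+\pi t\phi'(t)$. For almost every such $t$, the energy on this circle is therefore at least
\[
\big(1-e^{-L/6}\big)^2\,\frac{2\pi}t\Big(1+\frac t2\phi'(t)\Big)^2\ \ge\ 2\pi\big(1-e^{-L/6}\big)^2\Big(\frac1t+\phi'(t)\Big).
\]
The omitted radii contribute little, because
\[
\int_{T\cap(\rho,R)}\frac{dt}t\le2e^{-L/10},\qquad\int_{T\cap(\rho,R)}|\phi'|\,dt\le Ce^{-L/20}.
\]
Integrating and using \eqref{means}, we find that for $\rho\le t\le R$ the energy outside $D_t(a)$ is at least $-2\pi(\log t+\phi(t))-Ce^{-L/40}$. This is (2).

Finally, $L'=\frac9{10}L+O(\sqrt L)$ and $|T|/\rho\le2e^{-L/10}\le e^{-L'/20}$. This is (3).
\end{proof}

We now iterate. Let $L_*$ be large, and let $\mathcal C$ be centred with $\mathrm{ex}(\mathcal C)\le M$ and $L\ge L_*$. Apply Lemma \ref{step}, with $M+1$ in place of $M$, until the parameter drops below $L_*$. The parameter decreases by at least $1$ at each step, so the errors add up to at most $Ce^{-L_*/40}\le1$. We obtain a subdisc whose configuration $\mathcal C^*$ is centred, has parameter in $[L_*/2,L_*)$, and satisfies
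\begin{equation}\label{iterate}
\mathrm{ex}(\mathcal C^*)\le\mathrm{ex}(\mathcal C)+Ce^{-L_*/40}.
\end{equation}
Since $\mathrm{ex}(\mathcal C^*)\ge-2\pi L_*$, a fixed choice of $L_*$ shows that
\begin{equation}\label{crude}
\mathrm{ex}(\mathcal C)\ge-C .
\end{equation}

For $\varphi=0$, the sharp constant follows from a classical gluing argument.

\begin{lemma}\label{flat}
If $\mathcal C=(v,0,L)$ is centred and $\mathrm{ex}(\mathcal C)\le M$, then $\mathrm{ex}(\mathcal C)\ge\gamma_0-o(1)$ as $L\to\infty$, uniformly in $v$.
\end{lemma}

\begin{proof}
We keep the notation of Lemma \ref{step}. By \eqref{crude} for $\mathcal C_{a,\rho}$, the energy outside $D_\rho(a)$ is at most $2\pi\log(1/\rho)+C$. Hence, for some $t\in(\rho,R)\setminus T$, the energy on $\partial D_t(a)$ is at most $(2\pi+C/L)/t$.

Rescale $D_t(a)$ to $\D$ and put $\delta=e^{-L}/t$, which tends to $0$. On $S^1$ write $v=\varrho\,e^{i\beta}z$, with $\beta$ real and single-valued. As $\varrho\ge1-e^{-L/6}$, the energy bound gives
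\[
\int_{S^1}\big(\varrho'^2+\beta'^2+\delta^{-2}(1-\varrho^2)^2\big)=o(1).
\]
On $1\le|z|\le2$, interpolate linearly in $|z|$ from $\varrho$ to $1$ and from $\beta$ to its mean. This extends $v$ at the cost $2\pi\log2+o(1)$. On $|z|=2$ the extension is a constant multiple of $z$, so
\[
F_\delta(v)+2\pi\log2+o(1)\ge J(\delta/2).
\]
By \eqref{core}, $\mathrm{ex}(\mathcal C_{a,t})\ge\gamma_0-o(1)$. We conclude with Lemma \ref{step}(2).
\end{proof}

We return to the sphere. Let $D\subset\{|z|\le2\}$ be a disc of radius $r$ in a stereographic chart, and let $\varphi_D$ be the mean of $\varphi=\lambda+\varphi_0$ on $\partial D$. After rescaling, a smooth spinor defines a configuration on $D$, with parameter and excess
\[
L(D)=\log\frac r\eps+\varphi_D,\qquad \mathrm{ex}(D)=E_\eps(\psi;D)-2\pi L(D).
\]
As $r\to0$, the rescaled function $\varphi-\varphi_D$ tends to $0$ in $W^{1,2}(\D)$, uniformly in the centre. Thus $e^{2(\varphi-\varphi_D)}$ tends to $1$ in $L^1(\D)$. Since $|v|\le1$, it follows that for bounded parameter and bounded energy,
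\begin{equation}\label{small}
E_\eps(\psi;D)=F_{e^{-L(D)}}(v)+o(1)\quad\text{as }r\to0 .
\end{equation}

\begin{lemma}\label{vortex}
Let $\eps\to0$, let $\psi_\eps$ be smooth, and let $D_\eps$ be discs whose configurations are centred, with $L(D_\eps)\to\infty$. Then $\liminf\mathrm{ex}(D_\eps)\ge\gamma_0$.
\end{lemma}

\begin{proof}
We may assume that $\mathrm{ex}(D_\eps)\le M$. Fix $L_*$ large, and let $D_\eps^*$ be the subdiscs given by \eqref{iterate}. Their parameters are bounded while $\eps\to0$. The means $\varphi_D$ are bounded over all discs with radius bounded below, so the radii of $D_\eps^*$ tend to $0$. By \eqref{small} and Lemma \ref{flat}, $\liminf_\eps\mathrm{ex}(D_\eps^*)\ge\gamma_0-o(1)$ as $L_*\to\infty$. Now use \eqref{iterate} and let $L_*\to\infty$.
\end{proof}

\subsection{The Energy on the Whole Sphere}

Given $p\in S^2$, choose stereographic coordinates $z$ and $w=-1/z$ with $w(p)=0$. Let $B_r=\{|w|<r\}$.

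\begin{lemma}\label{outer}
Let $\theta\in W^{1,2}_{\rm loc}(\C,\R)$, and let $\psi_\theta$ be the spinor given by $e^{i\theta/2}$ in the chart $z$. The quantity
\[
W_r(\theta)=E_\eps(\psi_\theta;S^2\setminus B_r)+2\pi L(B_r)-2\pi\log\frac1\eps+\gamma_0
\]
does not depend on $\eps$, and
\[
\lim_{r\to0}W_r(\theta)=c_0+\frac14\mathscr L(g)+\frac14\int_\C|d\theta|^2\in\R\cup\{\infty\}.
\]
\end{lemma}

\begin{proof}
The potential term vanishes, and the energy density is $\frac14|d\theta+*d\lambda+*d\varphi_0|^2$. Let $\lambda_r$ be the mean of $\lambda$ on $\partial B_r$, so that $\lambda_r=O(\sqrt{|\log r|})$. Since $\varphi_0$ is radial and $-\Delta\varphi_0=e^{2\varphi_0}$, integration over $\{|z|<1/r\}$ gives
\begin{gather*}
\int\langle d\theta,*d\varphi_0\rangle=0,\qquad\int|d\varphi_0|^2=8\pi\log\frac1r-4\pi+o(1),\\
\int\langle d\lambda,d\varphi_0\rangle=\int_{S^2}\lambda\,\vol_{g_0}-4\pi\lambda_r+o(1).
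\end{gather*}
In the chart $w$ we have $L(B_r)=\log(r/\eps)+\lambda_r+\log2+o(1)$. The terms in $\lambda_r$, which may be unbounded, cancel. We are left with
\[
W_r(\theta)=\frac14\int_{|z|<1/r}|d\theta+*d\lambda|^2+\frac12\int_{S^2}\lambda\,\vol_{g_0}+c_0+o(1).
\]
If $d\theta\notin L^2(\C)$, this tends to $\infty$. Otherwise $\theta\in W^{1,2}(S^2)$, and $d\theta$ is orthogonal to $*d\lambda$ in $L^2(S^2)$.
\end{proof}

\begin{prop}[Lower bound]\label{lower}
Suppose that $E_\eps(\psi_\eps)\le2\pi\log(1/\eps)+C$ along a sequence $\eps\to0$. Then there are a subsequence, a point $p$ and $\theta\in W^{1,2}(S^2,\R)$ such that $\psi_\eps\rightharpoonup\psi_\theta$ in $W^{1,2}_{\rm loc}(S^2\setminus\{p\})$ and
\[
\liminf\Big(E_\eps(\psi_\eps)-2\pi\log\frac1\eps\Big)\ge c_0+\frac14\mathscr L(g)+\frac14\int_{S^2}|d\theta|^2 .
\]
\end{prop}

\begin{proof}
No anchoring is involved here. Smooth spinors with $|\psi|\le1$ are dense and $E_\eps$ is continuous for strong $W^{1,2}$ convergence, so we may assume that $\psi_\eps$ is smooth.

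\textbf{Step 1.} Finding the vortex.

Take any pair of stereographic coordinates $z$ and $w=-1/z$. The discs $\{|z|<2\}$ and $\{|w|<2\}$ have parameter $\log(1/\eps)+O(1)$ and excess bounded above. Apply Lemma \ref{oneball} to both, and choose a circle $\{|z|=t\}$ with $1<t<3/2$ that misses all the balls. Compute the degree on this circle in each chart, with the orientation of that chart. The transition function is $|z|/z$, so the two degrees add up to $1$. Each has absolute value at most $1$, so one of them equals $1$.

In the corresponding chart there is a ball of degree $1$, whose centre satisfies $|a_\eps|\le3/2$, and the other balls in $U$ have degree $0$. Along a subsequence, the chart is fixed and $a_\eps$ converges to a point $p$. The balls have total radius $O(\eps^{1/5})$. Hence, for each fixed $r\le1/4$, the configuration on $D_r(a_\eps)$ is centred for small $\eps$. By Lemma \ref{vortex},
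\begin{equation}\label{near}
\liminf\mathrm{ex}(D_r(a_\eps))\ge\gamma_0 .
\end{equation}
So the energy tends to infinity in each neighbourhood of $p$ and stays bounded outside it. This property determines $p$.

Repeat the argument with coordinates such that $w(p)=0$. The new centres must converge to $p$, so they lie in the chart $w$ and tend to $0$. Circular means of $\varphi$ depend continuously on the circle. Applying \eqref{near} with radii $r'<r$ and letting $r'\to r$, we get
\begin{equation}\label{near2}
\liminf\mathrm{ex}(B_r)\ge\gamma_0\qquad\text{for }0<r\le1/4 .
\end{equation}

\textbf{Step 2.} Passing to the limit.

In the chart $z$, the functions $v_\eps$ are bounded in $W^{1,2}_{\rm loc}(\C)$. A subsequence converges weakly and almost everywhere to some $v$. The bound on the potential term gives $|v|=1$, so $v=e^{i\theta/2}$ with $\theta\in W^{1,2}_{\rm loc}(\C,\R)$ by the lifting theorem of \cite{BZ}. By dominated convergence, $v_\eps*d\varphi\to v*d\varphi$ in $L^2_{\rm loc}$. Weak lower semicontinuity outside $B_r$, together with \eqref{near2}, yields
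\[
\liminf\Big(E_\eps(\psi_\eps)-2\pi\log\frac1\eps\Big)\ge W_r(\theta).
\]
Let $r\to0$ and apply Lemma \ref{outer}.
\end{proof}

\begin{prop}[Upper bound]\label{upper}
For all $p\in S^2$ and $\theta\in W^{1,2}(S^2,\R)$, there are Lipschitz functions $0\le\varrho_\eps\le1$ such that $\varrho_\eps\psi_\theta\in W^{1,2}$ and
\[
\limsup_{\eps\to0}\Big(E_\eps(\varrho_\eps\psi_\theta)-2\pi\log\frac1\eps\Big)\le c_0+\frac14\mathscr L(g)+\frac14\int_{S^2}|d\theta|^2 .
\]
\end{prop}

\begin{proof}
Fix a small $\delta$. The function $r\mapsto\log r+\varphi_{B_r}$ is continuous and tends to $-\infty$ as $r\to0$. So there are radii $r_\eps\to0$ with $L(B_{r_\eps})=\log(1/\delta)$. Let $\varrho_\eps=\rho_\delta(|w|/r_\eps)$ in $B_{r_\eps}$, and $\varrho_\eps=1$ elsewhere.

In the chart $w$, the spinor is $-\varrho_\eps e^{i\theta/2}w/|w|$. Since $\int_{B_{r_\eps}}|d\theta|^2\to0$, \eqref{small} shows that its energy in $B_{r_\eps}$ tends to $J(\delta)$. Therefore
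\[
E_\eps(\varrho_\eps\psi_\theta)-2\pi\log\frac1\eps=W_{r_\eps}(\theta)+\Big(J(\delta)-2\pi\log\frac1\delta-\gamma_0\Big)+o(1).
\]
Use Lemma \ref{outer} and \eqref{core}, and let $\delta$ tend to $0$ slowly with $\eps$.
\end{proof}

\section{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{A}]
\textbf{Step 1.} The upper bound in \eqref{A1}.

If $\Omega$ or its complement is null, every field is anchored, and we apply Proposition \ref{upper} with $\theta=0$. Now let $\Omega$ be the left side of a Weil-Petersson quasicircle $\Gamma$. Choose $p\in\Gamma$ and take $\theta$ from Lemma \ref{exist}, with $X_0=1$ in the chart $z$. By \eqref{thetaid}, $\int|d\theta|^2=\pi I^L(\Gamma)$. By \eqref{GG}, the square of $\varrho_\eps\psi_\theta$ is anchored to $\Omega$. Proposition \ref{upper} gives the bound. For all other sets there is nothing to prove.

\textbf{Step 2.} Compactness of the sets.

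Let $\psi_\eps^2$ be anchored to $\Omega_\eps$, with $E_\eps(\psi_\eps)\le2\pi\log(1/\eps)+C$, and let $\chi_\eps$ be the indicator function of $\Omega_\eps$. Take $p$ and $\theta$ from Proposition \ref{lower}. In the chart $z$, the fields $X_\eps=v_\eps^2$ are anchored to $\Omega_\eps$. They converge to $e^{i\theta}$ weakly in $W^{1,2}_{\rm loc}(\C)$ and strongly in $L^1_{\rm loc}$. By \eqref{mX}, the non-negative measures $m_{X_\eps}$ are locally bounded. So are the measures
\[
2i\partial_z(\chi_\eps X_\eps)=m_{X_\eps}+2i\chi_\eps\partial_zX_\eps .
\]
For a cut-off function $\eta$, the function $\eta\chi_\eps X_\eps$ is thus the convolution of $1/(\pi\bar z)$ with a measure of bounded mass and fixed compact support. Such a family is precompact in $L^1_{\rm loc}$. Since $|e^{i\theta}|=1$, a subsequence of $\chi_\eps$ converges in measure to the indicator function of a set $\Omega$.

\textbf{Step 3.} The lower bound.

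Along this subsequence $\chi_\eps$ converges strongly in $L^2_{\rm loc}$, so we may pass to the limit in \eqref{mX}. Hence $e^{i\theta}$ is anchored to $\Omega$ in $\C$. We then have $\int|d\theta|^2\ge\pi I^L(\Omega)$: this is trivial if $\Omega$ or its complement is null, and it follows from Proposition \ref{single} otherwise. With Proposition \ref{lower},
\[
\liminf\Big(E_\eps(\psi_\eps)-2\pi\log\frac1\eps\Big)\ge c_0+\frac14\mathscr L(g)+\frac\pi4I^L(\Omega).
\]
The argument applies to every subsequence on which the left-hand expression is bounded above. Together with Step 1, it proves (1) and (2).

For the minimisers in (3), Step 1 forces $\int|d\theta|^2\le\pi I^L(\Gamma)$. By Proposition \ref{single}, $p\in\Gamma$ and $\theta=\theta_\Gamma$. The last assertion of Proposition \ref{jordan} identifies the frame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $X\in\mathscr X$ have finite energy. We use the similarity principle of Bers and Vekua, whose $L^2$ version is studied in \cite{BBC}. Let $\alpha=\bar\partial X/X$ on $\{X\neq0\}$ and $\alpha=0$ elsewhere. This is a square-integrable $(0,1)$-form. Since $dX=0$ almost everywhere on $\{X=0\}$, we have $\bar\partial X=\alpha X$.

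On the sphere we can solve $\bar\partial(\sigma+i\theta)=\alpha$ with $\sigma,\theta\in W^{1,2}(S^2,\R)$. The field $X_0=e^{-\sigma-i\theta}X$ is in $W^{1,1}$ and satisfies $\bar\partial X_0=0$. So it is holomorphic, and it is not identically zero. As $\int_{S^2}d\sigma\wedge d\theta=0$,
\begin{equation}\label{Dsplit}
\mathscr D(X)=\int_{S^2}\big(|d\sigma|^2+|d\theta|^2\big).
\end{equation}
The field $u=e^{-\sigma}X/|X_0|$ is anchored to $\Omega_1$ off the zeros of $X_0$. The Jordan curves of Lemma \ref{perimeter} are contained in $\Gamma$, hence equal to it. There is exactly one, because the boundary is non-zero and has multiplicity one. Thus $\Gamma$ is rectifiable, with unit tangent $u$. Proposition \ref{jordan} and \eqref{Dsplit} give \eqref{B2}, and hence $\mathscr D(X)\ge\pi I^L(\Gamma)$.

Conversely, suppose $I^L(\Gamma)<\infty$. Let $X_0$ have a double zero on $\Gamma$, and take $\theta$ from Lemma \ref{exist}. Then $e^{i\theta}X_0\in\mathscr X$ by \eqref{GG}, and its energy is $\pi I^L(\Gamma)$.
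\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
The difference $E_\eps^{\vec\Phi}-E_\eps$ lies between $0$ and $\frac18\int|\vec A|^2\vol_g$. Along any sequence of energy $O(|\log\eps|)$ we have $|\psi_\eps|\to1$ in measure, so the difference tends to the upper value. By the Gauss-Bonnet formula, this value is $\frac12W-\pi=\frac12(W-4\pi)+\pi$. The identity now follows from \eqref{A1}. Finally, $W\ge4\pi$ is Willmore's inequality, and $\mathscr L(g)\ge0$ for metrics of area $4\pi$ is Onofri's inequality \cite{Onofri}.
\end{proof}

\section{Appendix: The Formula of Michelat and Wang}

We deduce \eqref{MWformula} from \eqref{B2}, with the notation of Theorem \ref{MWthm}. All integrals are taken with respect to $g_0$. Let $G=G_j$ on $\Omega_j$, and let
\[
\ell(x)=\log|x-p_1|+\log|x-p_2| .
\]
Then $\Delta\ell=2\pi(\delta_{p_1}+\delta_{p_2})-1$ and $\int_{S^2}\ell=8\pi\log2-4\pi$. There is a holomorphic field $X_0$ with $|X_0|_{g_0}=e^\ell$. Take $\theta$ from Lemma \ref{exist}, and put $\sigma=G-\ell\in W^{1,2}(S^2)$.

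By Proposition \ref{jordan}, the anchored field $X=e^{\sigma+i\theta}X_0$ equals $\pm e^{G_j}\vec u_j$ on $\Omega_j$. In the coordinate $\zeta=f_j^{-1}$ it reads $\pm i\zeta e^{-\mu_j}$. So \eqref{B2} becomes
\begin{equation}\label{app}
\sum_{j=1}^2\int_{\Omega_j}|d\mu_j|^2=\pi I^L(\Gamma)+2\pi\log\frac{|p_1-p_2|^2}{r_1r_2}+\int_{S^2}|d\sigma|^2 .
\end{equation}
We have $\Delta\sigma=1$ in $\Omega_j$, $G=0$ on $\Gamma$, and $\sigma(p_j)=-\log r_j-\log|p_1-p_2|$. Integration by parts gives
\begin{align*}
\int|d\sigma|^2&=\int\langle d\sigma,dG\rangle-\int\langle d\sigma,d\ell\rangle=-\int G+2\pi\big(\sigma(p_1)+\sigma(p_2)\big)-\int\sigma\\
&=-2\int G-2\pi\log\big(r_1r_2|p_1-p_2|^2\big)+8\pi\log2-4\pi .
\end{align*}
Substituting this in \eqref{app} yields $\pi I^L(\Gamma)=\mathscr E(\Gamma)+4\pi\log(r_1r_2/4)$. Since $|\nabla f_j(0)|=\sqrt2\,r_j$, this is the formula as it is stated in \cite{MW}.

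\end{document}
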